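% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\NoBlackBoxes
\def\ep{\varepsilon}
\def\B{{\Cal B}}
\def\U{{\Cal U}}
\def\F{{\Bbb F}}
\def\nat{{\Bbb N}}
\def\real{{\Bbb R}}
\def\dist{\operatorname{dist}}
\topmatter
\title On the local structure of the Kadets and Gromov--Hausdorff
distances between Banach spaces\endtitle
\rightheadtext{Local structure of the Kadets distance}
\abstract
The Kadets distance between two Banach spaces is the infimum of the gaps
between their isometric copies in a third space.
It is proved that the separable Banach spaces, real or complex, do not form
a locally connected set for this distance.
In fact the Cantor set is a retract of an open subset, and for real scalars so
is every non-empty compact subset of $\real^n$.
The same holds for the Gromov--Hausdorff distance between real Banach spaces,
and for the gap topology on the closed subspaces of $C[0,1]$.
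The proof uses a family of norms on the space obtained by iterating the
operation $X\mapsto X^{**}/X$.
When that space is finite-dimensional, all of these norms are shown to be
stable at once under small perturbations of $X$.
This makes it possible to impose polynomial equations on every Banach space
sufficiently close to a given one.
\endabstract
\endtopmatter

\document

\subhead \S1. Introduction\endsubhead

The gap between two closed subspaces of a Banach space is the Hausdorff
distance between their unit balls.
The Kadets distance $d_K(X,Y)$ is the infimum of the gaps between linearly
isometric copies of $X$ and $Y$ in a common Banach space.
The purpose of this paper is to decide whether the set $\B$ of separable
Banach spaces is locally connected for $d_K$.
It is not.
Corollary~2 gives a space $X$, spaces $X_j\to X$, and a ball about $X$ in
which no connected set contains both $X$ and some $X_j$.
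This follows from Theorem~1, which says that an open subset of $\B$ retracts
onto the Cantor set.
For real scalars, the Cantor set may be replaced by any non-empty compact
subset of $\real^n$.

The gap goes back to Krein, Krasnoselskii and Milman \cite{KKM}, and the
distance to Kadets \cite{K}.
Ostrovskii showed that $d_K$ is a complete pseudo-metric; see \cite{O}.
Many properties, among them reflexivity, super-reflexivity and non-trivial
type, are {\it stable\/}: they pass from $X$ to $Y$ whenever $d_K(X,Y)$ is
below a fixed constant.
Hence $\B$ is disconnected.
Kalton and Ostrovskii \cite{KO} studied its components.
They proved that complex interpolation scales are continuous curves,
identified the component of $\ell^1$, and asked for those of $\ell^2$ and $c_0$.
They also compared $d_K$ with the Gromov--Hausdorff distance $d_{GH}$ between
unit balls.
Their work leaves local connectedness undecided, and we know of no later
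answer.
Stable properties cannot decide it, since each is constant on all balls of
some fixed radius.

Related spaces behave differently.
Isomorphic Banach spaces can be joined by paths of nearly minimal length for
the Banach--Mazur distance.
Ishiki \cite{I} has recently shown that the Gromov--Hausdorff space of compact
metric spaces is homeomorphic to $\ell^2$.
By contrast, Corollary~2 shows that no length pseudo-metric induces the
topology of $d_K$, or that of $d_{GH}$ on real Banach spaces.

We deduce Theorem~1 from Theorem~3, which converts solutions of polynomial
equations into Banach spaces in such a way that all nearby spaces yield
approximate solutions.
The solutions are read from the iterated quotient $R^mX$, where $RX=X^{**}/X$,
studied by Davis, Johnson and Lindenstrauss \cite{DJL}.
We give $R^mX$ a family of norms indexed by $\nat^m$, defined by alternating
sums in higher duals.
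Such sums occur in the work of Perrott \cite{P} and Bellenot \cite{B1}.
They are limiting forms of the differences of triangular arrays \cite{J};
Rosenthal \cite{R, Theorem~12 and Corollary~17} relates these arrays
quantitatively to the norm of $X^{**}/X$ and shows that they survive
perturbation.
The corresponding fact needed here is Proposition~5, in which the error does
not depend on the length of the sums.

Proposition~7 shows that any slowly varying family of norms on a
finite-dimensional space arises in this way, up to a constant.
The construction combines the method of James and Lindenstrauss for
prescribing $X^{**}/X$ (\cite{L}, \cite{B2}) with the variation norms of
Bergh and Peetre \cite{BP} and Pisier and Xu \cite{PX}.
As in \cite{PX}, the resulting spaces have non-trivial type, and this lets us
pass from $d_K$ to $d_{GH}$.

Finally, we take $R^mX$ to be three-dimensional.
Vectors and functionals on which the norms decay then give points and lines in
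a projective plane, and their incidences persist under perturbation.
Equations are expressed by incidences through von Staudt's constructions
(Lemma~8), as in Mn\"ev's universality theorem \cite{M}.
The points and lines are located by the usual cone argument for dominated
products of matrices (Lemma~9; cf.\ \cite{BG}).

Our results are local.
They do not settle the question in \cite{KO} of whether the separable
infinite-dimensional spaces form a connected set for $d_{GH}$.

\subhead \S2\endsubhead

The scalar field $\F$ is $\real$ or $\Bbb C$, and $\nat=\{0,1,2,\ldots\}$.
Subspaces are closed, and $|\cdot|$ without a subscript is the Euclidean norm.

\definition{Definition 1}
For subspaces $X,Y$ of $Z$, let $\Lambda(X,Y)$ be the Hausdorff distance
between $B_X$ and $B_Y$.
A family $(X_s)$ of subspaces of $Z$ is {\it gap-continuous\/} if
$\Lambda(X_{s'},X_s)\to0$ as $s'\to s$.
Its {\it $\ep$-neighborhood\/} is the open set
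$$\U=\{Y\in\B: d_K(Y,X_s)<\ep\text{ for some }s\}\ .$$
\enddefinition

\proclaim{Theorem 1}
Let $K$ be the Cantor set or, if $\F=\real$, any non-empty compact subset of
$\real^n$.
There exist a gap-continuous family $(X_x)_{x\in K}$ of subspaces of $C[0,1]$
of non-trivial type, an $\ep>0$, and a $d_K$-continuous map $r$ from the
$\ep$-neighborhood of the family to $K$, with $r(X_x)=x$ for all $x\in K$.
\endproclaim

\proclaim{Corollary 2}
Consider any one of the following spaces:
\roster
\item"(a)" $\B$ with $d_K$, for real or complex scalars;
\item"(b)" $\B$ with $d_{GH}$, for real scalars;
\item"(c)" the subspaces of $C[0,1]$ with $\Lambda$, for real or complex
scalars.
\endroster
It contains a sequence $X_j\to X$ and a ball about $X$ in which no connected
set contains both $X$ and some $X_j$.
Thus it is not locally connected, and no length pseudo-metric induces its
topology.
For real scalars, it has an open subset with a component which is not
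arcwise connected.
\endproclaim

\demo{Proof}
In each case there are an open set $\U$ and continuous maps $K\to\U\to K$
whose composition is the identity.
For (a) this is Theorem~1, and (c) follows because $d_K\le\Lambda$.
For (b), decrease $\ep$ so that all members of $\U$ have non-trivial type,
this property being stable (\cite{KO, \S1}, \cite{O}).
We have $d_{GH}\le d_K$.
Conversely, if $Y$ is real and has non-trivial type, then
$d_{GH}(Y_\nu,Y)\to0$ implies $d_K(Y_\nu,Y)\to0$ \cite{KO, Theorem~3.7}.
So $\U$ is $d_{GH}$-open, and the two topologies agree on it.

If $K$ is the Cantor set, then $r$ is constant on connected subsets of $\U$.
Take $X=X_x$ and $X_j=X_{x_j}$, where $x_j\to x$ and $x_j\ne x$.
The statement on length pseudo-metrics follows, since their open balls are
connected.
If $K$ is a plane continuum which is not arcwise connected, then $r$ maps the
component of $\U$ containing the spaces $X_x$ onto $K$.
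That component is therefore not arcwise connected.\qed
\enddemo

Theorem 1 is a consequence of the following result.

\proclaim{Theorem 3}
Let $n\ge0$.
For $j\ge1$, let $\eta_j>0$ and let $P_j$ be a polynomial on $\F^n\times\F$
with dyadic rational coefficients.
Let $S$ be a bounded subset of $\F^n\times\ell^\infty$ such that every
$s=(x,(z_j))\in S$ satisfies $P_j(x,z_j)=0$ for all $j$.
Then there exist a gap-continuous family $(X_s)_{s\in S}$ of separable
subspaces of a Banach space, each of non-trivial type, an $\ep>0$, and
functions $\xi:\U\to\F^n$ and $\zeta_j:\U\to\F$ on its $\ep$-neighborhood,
with the following properties.
\roster
\item"(a)" If $s=(x,(z_j))$, then $\xi(X_s)=x$ and
$|\zeta_j(X_s)-z_j|\le\eta_j$.
Moreover $|\xi(Y)-x|<1$ whenever $d_K(Y,X_s)<\ep$.
\item"(b)" $|P_j(\xi(Y),\zeta_j(Y))|\le\eta_j$ for all $Y\in\U$.
\item"(c)" If $Y_\nu\to Y$ in $\U$, then $\xi(Y_\nu)\to\xi(Y)$ and
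$\limsup_\nu|\zeta_j(Y_\nu)-\zeta_j(Y)|\le\eta_j$.
\endroster
\endproclaim

\demo{Proof of Theorem 1}
For the Cantor set, take
$$n=0\ ,\quad P_j(z)=z(z-2^{-j})\ ,\quad \eta_j=4^{-j}/10\ ,\quad
S=\prod_j\{0,2^{-j}\}\ .$$
The norm topology on $S$ is the product topology.
By (b), $\zeta_j(Y)$ is within $2^{-j}/5$ of exactly one root $r_j(Y)$ of
$P_j$.
By (c), $r_j$ is locally constant, and by (a), $r_j(X_s)=z_j$.
Put $r=(r_j)$.

Now let $K\subset\real^n$.
The open set $\{x:0<\dist(x,K)<1\}$ is a union of open balls with dyadic
centers $c_j$ and dyadic radii $\varrho_j$.
List each ball infinitely often, and put
$$P_j(x,z)=|x-c_j|^2-\varrho_j^2-z^2\ ,\qquad \eta_j=1/j\ .$$
The functions $z_j(x)=(|x-c_j|^2-\varrho_j^2)^{1/2}$ are uniformly bounded
and equicontinuous on $K$.
Hence $x\mapsto(x,(z_j(x)))$ is a homeomorphism of $K$ onto a set $S$ as in
Theorem~3.
By (b), $|\xi(Y)-c_j|^2\ge\varrho_j^2-1/j$ for all $j$, so $\xi(Y)$ lies in
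none of the balls.
By (a), $\dist(\xi(Y),K)<1$.
Thus $\xi(Y)\in K$, and we put $r=\xi$.

In both cases $S$ is compact, so the spaces $X_s$ span a separable space.
Embed it isometrically in $C[0,1]$.\qed
\enddemo

The rest of the paper is devoted to Theorem~3.

\definition{Definition 2}
Indices $k,l\in\nat^m$ are {\it neighbors\/} if $\|k-l\|_\infty\le1$.
An {\it $m$-scale\/} is a Banach space $V$ with equivalent norms $|\cdot|_k$,
$k\in\nat^m$; a $0$-scale is a Banach space.
The scale is
\roster
\item"(i)" {\it slow\/} if $|v|_l\le2^{1/4}|v|_k$ for all $v$ and all
neighbors $k,l$;
\item"(ii)" {\it filtered\/} if finite-dimensional subspaces
$V_1\subset V_2\subset\cdots$ with dense union are specified.
\endroster
\enddefinition

We first attach a scale to an arbitrary Banach space.
Write $DX=X^{**}$ and $DT=T^{**}$.
Let $\kappa_X:X\to DX$ be the canonical embedding, and let
$\mu_X=(\kappa_{X^*})^*:D^2X\to DX$.
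These maps make $D$ a monad, which has the following standard consequence
\cite{ML, VII.5}.
Put $[N]=\{1,\ldots,N\}$ and $[0]=\emptyset$.
Every non-decreasing map $\phi:[N]\to[N']$ induces a contraction
$\phi_X:D^NX\to D^{N'}X$, composed of maps $D^a\kappa_{D^bX}$ and
$D^a\mu_{D^bX}$.
This assignment respects composition.
It is natural, meaning that $\phi_Y\circ D^NT=D^{N'}T\circ\phi_X$ for every
operator $T:X\to Y$.
If $\psi:[M]\to[M']$, and $\phi\otimes\psi:[N+M]\to[N'+M']$ acts as $\phi$ on
the first block and as $\psi$ on the second, then
$$(\phi\otimes\psi)_X=\psi_{D^{N'}X}\circ D^M(\phi_X)\ .\tag1$$
We extend this notation to formal linear combinations of maps, and usually
omit the subscript $X$.
The norm of such a combination is at most its {\it mass\/}, the sum of the
moduli of its coefficients.

Let $\iota_i:[1]\to[N]$ have value $i$.
If a sequence in $X$ tends weak* to $G\in DX$, then $\iota_iG$ is its weak*
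limit in $D^iX$, regarded as an element of $D^NX$.
For $k\in\nat$ and $N=2^{k+1}$, put
$$\sigma_k=\sum_{i=1}^{N}(-1)^i\iota_i\ .$$
We have $\sigma_{k+1}=(\phi'+\phi'')\sigma_k$, where $\phi',\phi''$ are the
increasing maps of $[N]$ onto the two halves of $[2N]$.
Also $\sigma_k=\psi\sigma_{k+1}$, where $\psi(i)=\min(i,N)$.
Hence
$$\|\sigma_kG\|\le\|\sigma_{k+1}G\|\le2\|\sigma_kG\|\ .\tag2$$
If $q:DX\to DX/X$ is the quotient map, then
$Dq\circ\sigma_0=-\kappa\circ q$.
Since $\sigma_0$ vanishes on $X$,
$$\dist(G,X)\le\|\sigma_0G\|\le2\dist(G,X)\ .\tag3$$

\definition{Definition 3}
If $E$ is an $(m-1)$-scale, then $RE$ is the $m$-scale $E^{**}/E$ with norms
$$|G+E|_{(k',k)}=2^{-k/2}\|\sigma_kG\|\ ,\qquad k'\in\nat^{m-1},\ k\in\nat\ ,$$
where the right side is computed from the norm $|\cdot|_{k'}$ on $E$.
\enddefinition

Thus $R^mX$ is an $m$-scale for every Banach space $X$.
By naturality, an operator between scales which has norm at most $C$ at every
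index induces another such operator when $R$ is applied.
For $k\in\nat^m$, put $T_k=\sigma_{k_1}\otimes\cdots\otimes\sigma_{k_m}$.

\proclaim{Proposition 4}
There is a natural surjection $q_m:D^mX\to R^mX$ with the following
properties.
\roster
\item"(a)" $|q_mG|_k=2^{-(k_1+\cdots+k_m)/2}\|T_kG\|$.
The norms at neighboring indices differ by a factor of at most $2^{m/2}$.
If $X\subset Z$, then $R^mX\subset R^mZ$ isometrically at every index.
\item"(b)" If $|v|_0<1$, then $v=q_mG$ for some $G$ with $\|G\|<1$.
\item"(c)" If $R^mX$ is finite-dimensional and $N\ge m$, then $D^NX$ is the
sum of the ranges of the operators $\phi_X$, where $\phi:[m]\to[N]$ is
strictly increasing.
\endroster
\endproclaim

\demo{Proof}
Let $q_0$ be the identity.
Let $q_m$ be $Dq_{m-1}$ followed by the quotient map of $DR^{m-1}X$ onto
$R^mX$.
The functor $D$ preserves isometric embeddings, surjections, and the lifting
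property in (b).
So (b) follows from (3) by induction.

Suppose $T_{k'}$ is $q_{m-1}$ followed by the appropriate multiple of an
isometric embedding of $(R^{m-1}X,|\cdot|_{k'})$.
By (1), $T_{(k',k_m)}=\sigma_{k_m}\circ DT_{k'}$, and the naturality of
$\sigma_{k_m}$ gives the formula in (a).
The identities preceding (2), applied in each factor, give the second
assertion of (a).
The third follows from the naturality of $T_k$.

For (c), we claim that $\ker q_a$ is the sum of the ranges of the $a$ strictly
increasing maps $[a-1]\to[a]$.
This is clear for $a=1$.
If it holds for $a$, the sum of these maps is an operator
$(D^{a-1}X)^a\to D^aX$ with closed range $\ker q_a$.
Its second adjoint has range $(\ker q_a)^{\bot\bot}=\ker Dq_a$.
Since
$$\ker q_{a+1}=\kappa(D^aX)+\ker Dq_a\ ,$$
the claim holds for $a+1$.

If $R^mX$ is finite-dimensional, then $\ker q_{m+1}=D^{m+1}X$.
Applying $D$ repeatedly, we find that for each $N>m$ the ranges of the
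strictly increasing maps $[N-1]\to[N]$ add up to $D^NX$.
Now (c) follows by composition.\qed
\enddemo

The point of the next result is that its constant does not depend on $k$.

\proclaim{Proposition 5}
Let $X,Y$ be subspaces of $Z$ with $\Lambda(X,Y)<\ep<2^{-m}$, and suppose
$R^mX$ is finite-dimensional.
Then $\dim R^mY=\dim R^mX$.
For every $k\in\nat^m$ and $v\in R^mX$ there is $v'\in R^mY$ with
$$|v-v'|_k\le3^m\ep|v|_k\quad\text{in }R^mZ\ .$$
\endproclaim

\demo{Proof}
The inclusion $B_X\subset B_Y+\ep B_Z$ passes to weak* closures.
Hence it holds in all the even duals, as does the inclusion with $X$ and $Y$
exchanged.
By Proposition~4(b) and the bound $\|T_0\|\le2^m$, each $|\cdot|_0$-unit
vector of either $R^mX$ or $R^mY$ is within $2^m\ep<1$ of the other space.
If $E,F$ are subspaces of a normed space, $E$ is finite-dimensional and
$\dim F>\dim E$, then $F$ has a unit vector at distance $1$ from $E$
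\cite{KKM}.
So the dimensions are equal.

Next fix $k\in\nat$ and $N=2^{k+1}$.
We construct a combination $\pi_k$ of non-decreasing maps $[N]\to[N]$, of mass
at most $3$, with
$$\pi_k\iota_i=\frac{(-1)^i}{N}\,\sigma_k\qquad(1\le i\le N)\ .\tag4$$
Let $\phi_a(i)=\max(1,\min(N,i+a))$.
Let $\chi_c(i)=1$ for $i\le c$, and $\chi_c(i)=N$ for $i>c$.
The sum $\sum_{a=-N}^{N-1}(-1)^a\phi_a\iota_i$ equals $-\sigma_k$ for odd $i$,
and $\sigma_k+\iota_1-\iota_N$ for even $i$.
Also $(\chi_c-\chi_{c-1})\iota_i$ equals $\iota_1-\iota_N$ if $i=c$, and $0$
otherwise.
Thus (4) holds for
$$\pi_k=\frac1N\biggl(\,\sum_{a=-N}^{N-1}(-1)^a\phi_a
-\sum_{c=1}^{N/2}(\chi_{2c}-\chi_{2c-1})\biggr)\ .$$
It follows that $\pi_k\sigma_k=\sigma_k$.
Moreover $\pi_k$ annihilates the empty map $[0]\to[N]$, since this map factors
through $\iota_1$ and the coefficients of $\sigma_k$ add up to zero.

Now let $k\in\nat^m$, $N=\sum_i2^{k_i+1}$, and
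$\Pi=\pi_{k_1}\otimes\cdots\otimes\pi_{k_m}$.
Then $\Pi$ has mass at most $3^m$, and $\Pi T_k=T_k$.
Let $\phi:[m]\to[N]$ be strictly increasing.
If $\phi$ misses one of the $m$ blocks of $[N]$, then $\Pi\phi=0$.
Otherwise it meets each block once, and $\Pi\phi$ is a multiple of $T_k$ by
(4).
Proposition~4(c), applied to $Y$, gives
$$\Pi(D^NY)\subset T_k(D^mY)\ .$$
Given $v=q_mG$, choose $W\in D^NY$ with $\|T_kG-W\|\le\ep\|T_kG\|$, and write
$\Pi W=T_kG'$ with $G'\in D^mY$.
Then $T_k(G-G')=\Pi(T_kG-W)$, so $v'=q_mG'$ has the required property.\qed
\enddemo

We next go in the opposite direction, from scales to Banach spaces.
Sequences $x=(x(t))_{t\ge1}$ are extended by $x(0)=0$.
A {\it jump\/} of $x$ is a $t\ge1$ with $x(t)\ne x(t-1)$.
We write $x|_t$ for the sequence obtained by replacing all terms after the
$t$-th by $0$.

\definition{Definition 4}
Let $V$ be a slow $m$-scale, $m\ge1$.
For a sequence $x$ in $V$, $k'\in\nat^{m-1}$ and $k\in\nat$, put
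$$\nu_{k',k}(x)=2^{-k/2}\sup_{0\le t_0\le\cdots\le t_{2^k}}
\sum_{i=1}^{2^k}|x(t_i)-x(t_{i-1})|_{(k',k)}\ ,\qquad
|x|_{k'}=\Bigl(\sum_k\nu_{k',k}(x)^2\Bigr)^{1/2}\ .$$
Let $\widehat LV$ be the completion of the finitely supported sequences.
If $V$ is filtered, let $LV$ be the closure in $\widehat LV$ of those with
$x(t)\in V_t$ for all $t$.
Let $(LV)_t$ consist of the members of $LV$ supported in $[t]$.
\enddefinition

These are slow $(m-1)$-scales, and $LV$ is filtered.
In the next two proofs $k'$ is fixed and omitted, and we write $\|x\|$ for
$|x|_{k'}$.
Each $\nu_k$ is equivalent to the supremum norm, and
$$\nu_k(x|_t)\le2\nu_k(x)\ ,\qquad \nu_l(x)\le2^{|k-l|}\nu_k(x)\ .\tag5$$
A {\it $k$-atom of size $a$\/} is a finitely supported sequence $e$ with at
most $2^{k+2}$ jumps and $\sup_t|e(t)|_k\le2^{-k/2}a$.

\proclaim{Lemma 6}
There is an absolute constant $C$ with the following properties.
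\roster
\item"(a)" If $e_k$ is a $k$-atom of size $a_k$ for each $k$, then
$\nu_l(e_k)\le8\cdot2^{-|k-l|/4}a_k$ and
$\|\sum e_k\|\le C(\sum a_k^2)^{1/2}$.
\item"(b)" Every $x\in(LV)_t$ is a sum of $k$-atoms $e_k\in(LV)_t$ whose sizes
satisfy $(\sum a_k^2)^{1/2}\le2\|x\|$.
\endroster
\endproclaim

\demo{Proof}
(a) A sum defining $\nu_l(e_k)$ has at most $\min(2^l,2^{k+2})$ non-zero
terms, each at most $2\cdot2^{|k-l|/4}2^{-k/2}a_k$.
This gives the first estimate, and Young's inequality gives the second.

(b) Put $h_k=2^{-k/2}\nu_k(x)$ and $u_k(0)=0$.
Let $u_k(i)=u_k(i-1)$ if $|x(i)-u_k(i-1)|_k\le h_k$, and $u_k(i)=x(i)$
otherwise.
Then $u_k(i)\in V_i$.
By the definition of $\nu_k$, the sequence $u_k$ has fewer than $2^k$ jumps;
in particular $u_0=0$.
Also $|x(i)-u_k(i)|_0\le2^{k/4}h_k\to0$.
So $x$ is the sum of the sequences $e_k=(u_{k+1}-u_k)|_t$, and $e_k$ is a
$k$-atom of size $\nu_k(x)+\nu_{k+1}(x)$.\qed
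\enddemo

Two filtered subspaces $V,W$ of a scale will be called {\it $\delta$-close\/}
if, for all $t$ and $k$, each $v\in V_t$ is within $\delta|v|_k$ of $W_t$ in
the norm $|\cdot|_k$, and the same holds with $V$ and $W$ exchanged.

\proclaim{Proposition 7}
Let $V$ be a slow filtered $m$-scale.
There is an absolute constant $C$ for which the following hold.
\roster
\item"(a)" If $V$ and $W$ are $\delta$-close in a slow scale $Z$, then $LV$
and $LW$ are $C\delta$-close in $\widehat LZ$.
\item"(b)" There is an isomorphism $J$ of $V$ onto $RLV$ with
$|v|_k\le|Jv|_k\le C|v|_k$ for all $k\in\nat^m$.
\item"(c)" If the norms of $V$ have type $p>1$ with a common constant, then
the norms of $LV$ have some type $p'>1$ with a common constant.
\endroster
\endproclaim

\demo{Proof}
(a) Decompose $x\in(LV)_t$ by Lemma~6(b).
On a maximal interval of constancy beginning at $i$, the value of $e_k$ lies in
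$V_i$.
Replace it by a $|\cdot|_k$-nearest vector of $W_i$.
This changes $e_k$ by a $k$-atom of size $\delta a_k$.
By Lemma~6(a), the new sequences add up to an element of $(LW)_t$ within
$C\delta\|x\|$ of $x$.

(b) Put $X=LV$.
By (5), the coordinates form a finite-dimensional decomposition of $X$.
A bounded block sequence is weakly null for each $\nu_k$, because $\nu_k$ is
equivalent to the norm of a $c_0$-sum.
It is therefore weakly null in the $\ell^2$-sum of these spaces, hence in $X$.
So the decomposition is shrinking.
By (5) and Fatou's lemma, $X^{**}$ is the space of all sequences with
$x(t)\in V_t$ and $\|x\|<\infty$, up to equivalence of norms.

Every such sequence converges in $V$, since otherwise $\nu_k(x)\ge c2^{k/4}$
for some $c>0$ and all large $k$.
If the limit is $0$, then $x|_t\to x$ in norm, by (5) and dominated
convergence.
Thus the bounded operator $\lim:X^{**}\to V$ has kernel $X$.
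For $v\in V_t$, the sequence $G=v1_{[t,\infty)}$ has limit $v$ and norm at most
$C|v|_0$.
Hence $\lim$ is onto.
Let $J$ be the inverse of the induced isomorphism $X^{**}/X\to V$.
By density, it remains to prove that for such $v$ and $G$,
$$2^{k/2}|v|_k\le\|\sigma_kG\|\le C2^{k/2}|v|_k\ .\tag6$$

Suppose a sequence $(w_a)$ in a Banach space $E$ tends weak* to
$W\in E^{**}$.
Then $\|W\|\le\liminf\|w_a\|$.
By the Hahn--Banach theorem, for each $\eta>0$ every tail of $(w_a)$ has a
convex combination of norm less than $\|W\|+\eta$.
Now $G$ is the weak* limit of $x_a=v1_{[t,a]}$.
With $N=2^{k+1}$, we use these two facts to replace
$\iota_NG,\iota_{N-1}G,\ldots,\iota_1G$, in this order, by elements of $X$.

The first fact bounds $\|\sigma_kG\|$ by the supremum of
$\|\sum(-1)^ix_{a_i}\|$ over $t\le a_N<\cdots<a_1$.
Such a sum takes only the values $0$ and $-v$, and has at most $N$ jumps.
Lemma~6(a) gives the upper estimate in (6).

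The second fact gives convex combinations $y_N,\ldots,y_1$ of successive
blocks of $(x_a)$ such that $y=\sum(-1)^iy_i$ satisfies
$\|y\|<\|\sigma_kG\|+\eta$.
Immediately after the block used for $y_i$, the value of $y$ is
$\sum_{j<i}(-1)^jv$.
These $N$ values are alternately $0$ and $-v$, so
$\nu_k(y)\ge2^{k/2}|v|_k$.
This proves (6).

(c) Here $C$ may depend on $p\le2$ and the type constant.
Put $\gamma=(1-1/p)/2$.
Let $x_1,\ldots,x_N$ be finitely supported vectors in the unit ball of $LV$.
Write $x_i=\sum_ke_{ik}$ as in Lemma~6(b), with sizes $a_{ik}$.
For independent random signs $\epsilon_i$, put
$$y_k=\sum_i\epsilon_ie_{ik}\ ,\qquad
A_k=N^{1/2}\Bigl(\sum_ia_{ik}^2\Bigr)^{1/2}\ .$$
Then $\sum_kA_k^2\le4N^2$ and $\sum_ia_{ik}\le A_k$.
Also $(\sum_ia_{ik}^p)^{1/p}\le N^{-2\gamma}A_k$.

Fix $k$.
Let the weight of $t$ be the sum of those $a_{ik}$ for which $e_{ik}$ jumps at
$t$.
The total weight is at most $2^{k+2}A_k$.
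Starting from $t_0=0$, let $t_{j+1}$ be the first integer for which
$(t_j,t_{j+1}]$ has weight greater than $N^{-\gamma}A_k$.
This stops after at most $2^{k+2}N^\gamma$ steps.
Let $\tilde y(t)=y_k(t_j)$, where $t_j$ is the last of these integers not
exceeding $t$.
Then
$$\nu_k(y_k-\tilde y)\le4N^{-\gamma}A_k\ ,\qquad
\nu_k(\tilde y)\le2\cdot2^{-k/2}\sum_{j\ge1}|y_k(t_j)|_k\ .$$
By the type inequality, each $|y_k(t_j)|_k$ has $L^2$-norm at most
$C2^{-k/2}N^{-2\gamma}A_k$.
Hence $\|\nu_k(y_k)\|_{L^2}\le CN^{-\gamma}A_k$.
By (5) and Lemma~6(a),
$$\|\nu_l(y_k)\|_{L^2}\le CA_k\min\bigl(2^{|k-l|}N^{-\gamma},2^{-|k-l|/4}\bigr)
\le CA_kN^{-\gamma/10}2^{-|k-l|/8}\ .$$
Young's inequality gives
$(\Bbb E\|\sum\epsilon_ix_i\|^2)^{1/2}\le CN^{1-\gamma/10}$.
Grouping arbitrary vectors according to the dyadic size of their norms, we
obtain type $p'$ whenever $1-\gamma/10<1/p'<1$.\qed
\enddemo

We now express equations by incidences.
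A {\it point\/} is a one-dimensional subspace of $\F^3$.
A {\it line\/} is a two-dimensional subspace, also regarded as a
one-dimensional subspace of the dual.
Both sets are compact for the metric
$\angle(v,w)=|v\wedge w|/(|v|\,|w|)$.
A point spanned by $v$ and a line $\ker f$ are {\it $\delta$-incident\/} if
$|f(v)|\le\delta|f|\,|v|$.
The affine point $(a,b)$ is the span of $(a,b,1)$.
The {\it frame\/} consists of $(0,0)$, $(1,1)$, and the horizontal and vertical
points at infinity.

Fix the data of Theorem~3, and let $Q\ge1$ bound all coordinates of elements
of $S$.

\proclaim{Lemma 8}
There are a bipartite graph of point vertices and line vertices, and for each
$s=(x,(z_j))\in S$ an assignment $\alpha\mapsto\rho^s_\alpha$ of points and
lines to its vertices, with the following properties.
\roster
\item"(a)" The vertices consist of $n+4$ permanent point vertices and finite
lists $\Gamma_1,\Gamma_2,\ldots$.
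Each edge joins a vertex of some $\Gamma_j$ to a permanent vertex or to
another vertex of $\Gamma_j$.
\item"(b)" The permanent vertices are assigned the frame and the points
$(x_i,x_i)$.
The first vertex of $\Gamma_j$ is assigned $(z_j,z_j)$.
Adjacent vertices are assigned incident objects, and
$\sup_\alpha\angle(\rho^s_\alpha,\rho^{s'}_\alpha)\to0$ as $s'\to s$.
\item"(c)" Define the life of the $a$-th vertex of $\Gamma_j$ to be $[a,a^+]$,
where $a^+$ is the last position in $\Gamma_j$ occupied by this vertex or an
adjacent one.
No position belongs to more than $w$ lives, where $w$ is an absolute constant.
\item"(d)" For each $j$ there is $\delta_j>0$ with the following property.
Assign points and lines to the permanent vertices and to $\Gamma_j$ so that
adjacent vertices receive $\delta_j$-incident objects.
Suppose the frame vertices receive the frame, and the vertices for $x_i$ and
$z_j$ receive affine points with coordinates bounded by $Q+1$ and first
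coordinates $\xi_i$ and $\zeta$.
Then $|P_j(\xi,\zeta)|\le\eta_j$.
\endroster
\endproclaim

\demo{Proof}
Write $\langle a\rangle=(a,a)$.
Joins and meets, starting from the frame, give the axes, the diagonal and its
point at infinity, and the points $(1,0)$, $(0,1)$ and $\langle1/2\rangle$.
They also give the horizontal and vertical lines through any given affine
point $(a,b)$, hence $\langle a\rangle$ and $\langle b\rangle$.
From $\langle b\rangle$ we obtain $(0,b)$ and $(1,b)$, and then the lines
$y=x+b$ and $y=bx$.
Intersecting these with the vertical line through $\langle a\rangle$ leads to
$\langle a+b\rangle$ and $\langle ab\rangle$.
For all values of $a$ and $b$, every join here is of distinct points and every
meet is of distinct lines.

A positive multiple of $P_j$ has the form $P^+-P^-$, where $P^\pm$ are finite
sums of monomials with coefficient $1$, repetitions being allowed.
Compute $2^{-N}P^+$ and $2^{-N}P^-$ one term at a time.
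For each term, start from $1$, multiply $N$ times by $1/2$, multiply by the
required variables, and add the result to a running sum.
Choose $N$ so large that all these intermediate values are bounded by $1$ and
are $1$-Lipschitz functions of the variables, when the latter are bounded by
$Q$.

Let $\Gamma_j$ consist of a vertex for $z_j$, followed by one vertex for each
join or meet in this computation.
Each of the latter is adjacent to the two vertices from which it is
constructed.
End the list with the vertical line through $\langle2^{-N}P^-\rangle$, and
join this vertex by one further edge to $\langle2^{-N}P^+\rangle$.
That incidence holds exactly when $P_j=0$.
Let $\rho^s$ be the result of carrying out the computation.

Each $\rho_\alpha^s$ is one of finitely many continuous functions of at most
two variables or intermediate values.
This gives (a) and (b).
Construct all auxiliary objects afresh in each arithmetic operation.
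Then only the vertex for $z_j$, one partial product and two sums are kept from
one operation to the next, which gives (c).

If (d) failed, a limit of assignments with $\delta_j\to0$ would satisfy all
incidences exactly and have $|P_j(\xi,\zeta)|\ge\eta_j$.
Since no join or meet degenerates, this limit would be the exact computation
on its inputs.
The last edge would then force $P_j(\xi,\zeta)=0$.\qed
\enddemo

From now on, $\lambda=2^{1/64}$.

\proclaim{Lemma 9}
For each $0<\theta<1$ there is $\ep_1>0$ with the following property.
Suppose that, in a fixed orthonormal basis $f_1,f_2,f_3$ of $\F^3$, each of
$A_1,\ldots,A_d$ is within $\ep_1$ of
$\operatorname{diag}(\lambda^{-1},1,1)$ or of
$\operatorname{diag}(\lambda^{-1},1,\lambda)$.
Put $A=A_d\cdots A_1$.
Then some unit vector $v_0$ satisfies $\angle(v_0,f_1)\le\theta$ and
$|Av_0|\le\lambda^{-3d/4}$.
Moreover, for all $v,v'$,
$$|v\wedge v'|\le\lambda^{5d/4}|Av|\,|Av'|\ .$$
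\endproclaim

\demo{Proof}
The inverses of the two diagonal matrices multiply the first coordinate $v_1$
by $\lambda$ and do not increase the others.
So for small $\ep_1$, each $A_i^{-1}$ preserves the cone
$|v-v_1f_1|\le\theta|v_1|$, and multiplies $|v_1|$ on that cone by at least
$\lambda^{3/4}$.
Take $v_0=A^{-1}f_1/|A^{-1}f_1|$.
The diagonal matrices multiply the norm of a $2$-vector by at least
$\lambda^{-1}$.
For small $\ep_1$, each $A_i$ multiplies it by at least
$\lambda^{-5/4}$.\qed
\enddemo

\demo{Proof of Theorem 3}
Put $m=w+n+5$.
Write $k\in\nat^m$ as $(u,t)$, where $u\in\nat^{m-1}$ and $t\in\nat$, and let
$e_i$ denote the unit vectors of $\nat^{m-1}$.
The construction uses positive integers $d_j$, to be chosen at the end.
All constants $C$ below depend only on $m$, and $\ep$ will depend only on $m$
and $Q$.

\smallskip
{\it Construction of the spaces.\/}
Let $\ell_j$ be the length of $\Gamma_j$.
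Put $\tau_1=0$ and $\tau_{j+1}=\tau_j+2d_j(\ell_j+1)$.
If $\alpha\in\Gamma_j$ has life $[a,a^+]$, put
$$I_\alpha=[\tau_j+2d_ja,\ \tau_j+2d_ja^+]\ ,\qquad
c_\alpha(t)=\bigl(d_j-\dist(t,I_\alpha)\bigr)_+\ .$$
For permanent $\alpha$, put $c_\alpha\equiv\infty$.
By Lemma~8(c), each $\Gamma_j$ can be colored with $w$ colors so that vertices
of the same color have disjoint lives.
Give each permanent vertex a further color of its own.
We obtain colors $i(\alpha)\in[m-1]$ such that distinct vertices of the same
color never have $c_\alpha(t)>0$ at the same $t$.
For every edge $\alpha\beta$ meeting $\Gamma_j$, there is a $t$ with
$c_\alpha(t),c_\beta(t)\ge d_j$.

For $k=(u,t)$, define
$$h_\alpha(k)=\min\bigl(u_{i(\alpha)},c_\alpha(t)\bigr)\ ,\qquad
\varphi_\alpha(k)=\bigl(h_\alpha(k)-\max_\beta h_\beta(k)\bigr)_+\ ,$$
where $\beta$ ranges over the vertices distinct from and not adjacent to
$\alpha$.
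Call $\alpha$ {\it active\/} at $k$ if $\varphi_\alpha(k)>0$.
Any two active vertices are adjacent, so there are at most two.
Each $\varphi_\alpha$ changes by at most $2$ between neighbors.

For a point vertex $\alpha$, let $-H^s_\alpha$ be the orthogonal projection
onto $\rho^s_\alpha$.
For a line vertex, let $H^s_\alpha$ be the orthogonal projection onto
$(\rho^s_\alpha)^\bot$.
These operators commute for adjacent vertices, by incidence.
Put
$$M^s_k=\prod_{\alpha\text{ active at }k}
\lambda^{\varphi_\alpha(k)H^s_\alpha}\ .$$
Let $k,l$ be neighbors.
In $M^s_l(M^s_k)^{-1}$, combine the factors of the vertices active at both
indices.
This leaves at most four factors $\lambda^{aH^s_\alpha}$ with $|a|\le2$.
Writing $\delta=\sup_\alpha\angle(\rho^s_\alpha,\rho^{s'}_\alpha)$, we get
$$\|M^s_l(M^s_k)^{-1}\|\le2^{1/8}\ ,\qquad
\|M^s_l(M^s_k)^{-1}-M^{s'}_l(M^{s'}_k)^{-1}\|\le C\delta\ .\tag7$$

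Let $Z$ be the slow $m$-scale of all families $y=(y_l)_{l\in\nat^m}$ in $\F^3$
with finite norms
$$|y|_k=\sup_l2^{-\|k-l\|_\infty/4}|y_l|\ .$$
Let $V_s\subset Z$ consist of the families $(M^s_lv)_l$, $v\in\F^3$, with the
constant filtration.
By (7), such a family has $k$-th norm $|M^s_kv|$.
If $M^{s'}_kv'=M^s_kv$ and $\|k-l\|_\infty=a$, then (7) also gives
$$|M^s_lv-M^{s'}_lv'|\le Ca2^{a/8}\delta|M^s_kv|\ .$$
So $V_s$ and $V_{s'}$ are $C\delta$-close.

Put $X_s=L^mV_s\subset\widehat L^mZ$.
By Proposition~7 and Lemma~8(b), these are separable spaces of non-trivial
type, and they form a gap-continuous family.
Applying Proposition~7(b) $m$ times gives an isomorphism $J:\F^3\to R^mX_s$
with
$$|M^s_kv|\le|Jv|_k\le C|M^s_kv|\quad\text{for all }k\ .\tag8$$

\smallskip
{\it The scale of a nearby space.\/}
Suppose $d_K(Y,X_s)<\ep$, with $\ep$ small.
Embed both spaces in a common space with gap less than $\ep$, and omit the
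superscript $s$.
By Proposition~5, $R^mY$ is three-dimensional.
Applying that proposition to the images of a basis, we obtain linear maps
$B_k:\F^3\to R^mY$ with $|B_kv-JM_k^{-1}v|_k\le C\ep|v|$.
If $k,l$ are neighbors, then both $B_kv$ and $B_lM_lM_k^{-1}v$ are within
$C\ep|v|$ of $JM_k^{-1}v$ in the $l$-th norm, by Proposition~4(a) and (7).
Hence
$$\tfrac12|v|\le|B_kv|_k\le C|v|\ ,\qquad
\|B_l^{-1}B_k-M_lM_k^{-1}\|\le C\ep\ .\tag9$$
Let $\angle_t$ be the metric on points and lines of $R^mY$ obtained by
transporting $\angle$ through $B_{(0,t)}$.

For $k=(u,t)$ and $0\ne v\in R^mY$, put $g_k(v)=|v|_k/|v|_{(0,t)}$.
Define $g_k$ on functionals in the same way, using the dual norms.
For a point vertex $\alpha$, choose a point $p_\alpha(k)$ at which $g_k$ is
least.
For a line vertex, choose $p_\alpha(k)$ similarly in the dual.
These choices depend only on $Y$, not on $s$ or the embedding.

Call $k=(u,t)$ {\it $\alpha$-regular of depth $d\ge1$\/} if
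$c_\alpha(t)\ge d$ and $u=de_{i(\alpha)}+be_{i(\beta)}$, where either $b=0$,
or $\beta$ is adjacent to $\alpha$, $c_\beta(t)\ge d$ and $b\le d$.
Join $(0,t)$ to such a $k$ through the indices
$$\bigl(ae_{i(\alpha)}+\min(a,b)e_{i(\beta)},\,t\bigr)\ ,\qquad 0\le a\le d\ .$$
At the $a$-th index, $\varphi_\alpha=a$ and $\varphi_\beta=\min(a,b)$, and no
other vertex is active.
If $\alpha$ is a point vertex, the corresponding matrix $M$ is therefore
$\operatorname{diag}(\lambda^{-a},1,\lambda^{\min(a,b)})$, in a fixed
orthonormal basis with $f_1\in\rho_\alpha$.
Given $\theta$, (9) shows that Lemma~9 applies to $A=B_k^{-1}B_{(0,t)}$ once
$\ep$ is small enough.
For a line vertex, it applies to the inverse transposes.
In both cases we obtain
$$\gather
g_k(p_\alpha(k))\le C\lambda^{-3d/4}\ ,\tag10\\
\angle_t(v,p_\alpha(k))\le C\lambda^{d/2}g_k(v)\quad\text{for all }v\ne0\ ,
\tag11\\
\angle_t(p_\alpha(k),B_{(0,t)}\rho_\alpha)\le\theta+C\lambda^{-d/4}\ .\tag12
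\endgather$$
If $k'$ is an $\alpha$-regular neighbor of $k$, then $g_k\le Cg_{k'}$.
Hence (10) and (11) give
$$\angle_t(p_\alpha(k'),p_\alpha(k))\le C\lambda^{-d/4}\ .\tag13$$

\smallskip
{\it Definition of $\xi$ and $\zeta_j$.\/}
Let $\alpha$ be permanent.
By (13), the limit $p_\alpha=\lim_{d\to\infty}p_\alpha(de_{i(\alpha)},t)$
exists and does not depend on $t$.
For all $d$ and $t$,
$$\angle_t\bigl(p_\alpha,p_\alpha(de_{i(\alpha)},t)\bigr)\le C\lambda^{-d/4}\ ,
\qquad\angle_t(p_\alpha,B_{(0,t)}\rho_\alpha)\le\theta\ .\tag14$$
For $\alpha\in\Gamma_j$, put
$p_\alpha=p_\alpha(d_je_{i(\alpha)},\min I_\alpha)$.

For small $\theta$, the four points $p_\alpha$ belonging to the frame vertices
are in general position.
There is then an isomorphism $F:R^mY\to\F^3$, unique up to a scalar, which
takes them to the frame.
By (14), $FB_{(0,t)}$ is a scalar multiple of a matrix which tends to the
identity as $\theta\to0$, uniformly in $t$.
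Identify $R^mY$ with $\F^3$ by $F$.
For small $\theta$, each $\angle_t$ is now within a factor $2$ of $\angle$,
and each norm $|\cdot|_{(0,t)}$ is $C$-equivalent to a multiple of the
Euclidean norm.

By (12) and (14), we may fix $\theta$, depending only on $n$ and $Q$, so that
the following holds when all $d_j$ are large.
The points $p_\alpha$ at the vertices for $x_i$ and $z_j$ are affine, and
their coordinates are within $1/(n+1)$ of those of $\rho_\alpha$.
This fixes $\ep$.
Let $\xi_i(Y)$ and $\zeta_j(Y)$ be their first coordinates.
These numbers do not depend on $s$, and $|\xi(Y)-x|<1$.

\smallskip
{\it Proof of {\rm(a)}.\/}
Let $Y=X_s$ and let $\alpha$ be a point vertex.
If $k=(de_{i(\alpha)},t)$ is $\alpha$-regular, then (8) gives
$g_k(J\rho_\alpha)\le C\lambda^{-d}$.
By (11), $p_\alpha=J\rho_\alpha$ for permanent $\alpha$.
Hence we may take $F=J^{-1}$, and $\xi(X_s)=x$.
For the first vertex $\alpha$ of $\Gamma_j$, (11) gives
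$\angle(p_\alpha,\rho_\alpha)\le C\lambda^{-d_j/2}$.
So $|\zeta_j(X_s)-z_j|\le\eta_j$ when $d_j$ is large.

\smallskip
{\it Proof of {\rm(b)}.\/}
Let $\alpha\beta$ be an edge meeting $\Gamma_j$, with $\alpha$ a point vertex.
Choose $t$ with $c_\alpha(t),c_\beta(t)\ge d_j$, and put
$k=(d_je_{i(\alpha)}+d_je_{i(\beta)},t)$.
This index is regular of depth $d_j$ for both vertices.

If $\alpha\in\Gamma_j$, we can reach $k$ from the index defining $p_\alpha$ by
moving along $I_\alpha$ and then increasing $b$ from $0$ to $d_j$.
This takes at most $(2\ell_j+1)d_j$ steps between $\alpha$-regular neighbors.
If $\alpha$ is permanent, use (14) in place of the movement along $I_\alpha$.
In either case (13) gives
$$\angle(p_\alpha,p_\alpha(k))\le C\ell_jd_j\lambda^{-d_j/4}\ ,$$
and the same holds for $\beta$.

Let $v$ span $p_\alpha(k)$ and let $f$ span $p_\beta(k)$.
By (10),
$$|f(v)|\le|f|^*_k\,|v|_k\le C\lambda^{-3d_j/2}|f|^*_{(0,t)}|v|_{(0,t)}
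\le C\lambda^{-3d_j/2}|f|\,|v|\ .$$
Thus $p_\alpha$ and $p_\beta$ are $C\ell_jd_j\lambda^{-d_j/4}$-incident.
For large $d_j$ this number is below $\delta_j$, and Lemma~8(d) gives (b).

\smallskip
{\it Proof of {\rm(c)}.\/}
Let $Y_\nu\to Y$ in $\U$, and mark the objects belonging to $Y_\nu$ with a
superscript $\nu$.
Proposition~5 at the index $0$, together with Proposition~4(a), gives
isomorphisms $G_\nu:R^mY_\nu\to R^mY$ such that the norms of $G_\nu$ and
$G_\nu^{-1}$ tend to $1$ at each fixed index.
If $\alpha$ is a point vertex and $k$ is $\alpha$-regular of depth $d$, then
(10) for $Y_\nu$ and (11) for $Y$ yield
$$\limsup_\nu\angle\bigl(G_\nu p^\nu_\alpha(k),p_\alpha(k)\bigr)
\le C\lambda^{-d/4}\ .\tag15$$
For permanent $\alpha$, combine this with (14) at $t=0$ and let $d\to\infty$.
We obtain $G_\nu p^\nu_\alpha\to p_\alpha$.
In particular, suitable scalar multiples of $F^\nu G_\nu^{-1}$ tend to $F$, and
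$\xi(Y_\nu)\to\xi(Y)$.
Applying (15) to the first vertex of $\Gamma_j$ now gives
$\limsup_\nu|\zeta_j(Y_\nu)-\zeta_j(Y)|\le\eta_j$ when $d_j$ is large.

Each requirement on $d_j$ was a lower bound depending only on $m$, $Q$,
$\ell_j$, $\delta_j$ and $\eta_j$.
These were all fixed before the spaces were constructed, so the $d_j$ can be
chosen as required.\qed
\enddemo

\remark{Remark}
The spaces $X_s$ have non-trivial type, but they are not reflexive, and the
invariants used here vanish on reflexive spaces.
Also, the retraction in Theorem~1 is defined only near the family $(X_x)$.
We therefore leave two questions open.
\endremark

\proclaim{Question 1}
Is the set of separable super-reflexive spaces locally connected for $d_K$?
\endproclaim

\proclaim{Question 2}
Is every component of $(\B,d_K)$ itself arcwise connected?
\endproclaim

\Refs
\widestnumber\key{KKM}

\ref\key B1 \by S.F. Bellenot
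\paper Transfinite duals of quasireflexive Banach spaces
\jour Trans. Amer. Math. Soc. \vol 273 \yr 1982 \pages 551--577\endref

\ref\key B2 \bysame \paper The $J$-sum of Banach spaces
\jour J. Funct. Anal. \vol 48 \yr 1982 \pages 95--106\endref

\ref\key BG \by J. Bochi and N. Gourmelon
\paper Some characterizations of domination
\jour Math. Z. \vol 263 \yr 2009 \pages 221--231\endref

\ref\key BP \by J. Bergh and J. Peetre
\paper On the spaces $V_p$ $(0<p\le\infty)$
\jour Boll. Un. Mat. Ital. (4) \vol 10 \yr 1974 \pages 632--648\endref

\ref\key DJL \by W.J. Davis, W.B. Johnson and J. Lindenstrauss
\paper The $\ell_1^n$ problem and degrees of non-reflexivity
\jour Studia Math. \vol 55 \yr 1976 \pages 123--139\endref

\ref\key I \by Y. Ishiki \paper The topology of Gromov--Hausdorff space
\paperinfo arXiv:2609.09639 \yr 2026\endref

\ref\key J \by R.C. James \paper Weak compactness and reflexivity
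\jour Israel J. Math. \vol 2 \yr 1964 \pages 101--119\endref

\ref\key K \by M.I. Kadets \paper Note on the gap between subspaces
\jour Funct. Anal. Appl. \vol 9 \yr 1975 \pages 156--157\endref

\ref\key KKM \by M.G. Krein, M.A. Krasnoselskii and D.P. Milman
\paper On the defect numbers of linear operators in a Banach space and on some
geometric questions
\jour Sbornik Trudov Inst. Mat. Akad. Nauk Ukr. SSR \vol 11 \yr 1948
\pages 97--112\endref

\ref\key KO \by N.J. Kalton and M.I. Ostrovskii
\paper Distances between Banach spaces
\jour Forum Math. \vol 11 \yr 1999 \pages 17--48
\finalinfo arXiv:math/9709211\endref

\ref\key L \by J. Lindenstrauss
\paper On James's paper ``Separable conjugate spaces''
\jour Israel J. Math. \vol 9 \yr 1971 \pages 279--284\endref

\ref\key M \by N.E. Mn\"ev
\paper The universality theorems on the classification problem of
configuration varieties and convex polytopes varieties
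\inbook Lecture Notes in Math. 1346 \publ Springer \yr 1988
\pages 527--543\endref

\ref\key ML \by S. Mac Lane
\book Categories for the Working Mathematician \bookinfo 2nd ed.
\publ Springer \yr 1998\endref

\ref\key O \by M.I. Ostrovskii
\paper Topologies on the set of all subspaces of a Banach space and related
questions of Banach space geometry
\jour Quaestiones Math. \vol 17 \yr 1994 \pages 259--319\endref

\ref\key P \by J.C.B. Perrott
\paper Transfinite duals of Banach spaces and ergodic super-properties
equivalent to super-reflexivity
\jour Quart. J. Math. Oxford (2) \vol 30 \yr 1979 \pages 99--111\endref

\ref\key PX \by G. Pisier and Q. Xu
\paper Random series in the real interpolation spaces between the spaces $v_p$
\inbook Lecture Notes in Math. 1267 \publ Springer \yr 1987
\pages 185--209\endref

\ref\key R \by H. Rosenthal
\paper On wide-$(s)$ sequences and their applications to certain classes of
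operators
\jour Pacific J. Math. \vol 189 \yr 1999 \pages 311--338\endref

\endRefs
\enddocument
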